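\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newcommand{\K}{\mathrm{K}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\Sfr}{\mathfrak{S}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\Kscr}{\mathcal{K}}
\newcommand{\Hscr}{\mathcal{H}}
\newcommand{\Nscr}{\mathcal{N}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\pp}[1]{\langle #1\rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On the cyclic summands of the $\K$-groups of $\bZ/p^n$}
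\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Quillen's calculation~\cite{quillen} describes the $\K$-groups of a finite field by a formula. For $\bZ/p^n$ with $n\geq 2$, the work of Antieau, Krause, and Nikolaus~\cite{announcement,akn} provides an algorithm for each $\K$-group and a formula for the orders in high degrees. It leaves open how the odd groups decompose into cyclic groups.

In this paper, we prove a closed formula for this decomposition. It applies for every $n\geq2$ to $\K_{2i-1}(\bZ/p^n)$, for all large weights $i$ which satisfy an explicit genericity condition. Generic weights have positive density when $p\geq 73$, and for fixed $n$ their density tends to $1$ as $p\to\infty$. The remaining weights, and the primes $p\leq 13$, are not treated.

We allow any finite residue field. Throughout, $W=W(\bF_q)$ is the ring of Witt vectors of a finite field of characteristic $p$, we put $R=W/p^n$, and $v$ is the valuation with $v(p)=1$. The prime-to-$p$ part of $\K_{2i-1}(R)$ is $\bZ/(q^i-1)$, so only the $p$-primary part $\K_{2i-1}(R;\bZ_p)$ is at issue.

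\section{History}

Swan asked for the $\K$-groups of finite rings in 1972~\cite[Prob.~20]{gersten}. Hesselholt and Madsen~\cite{hm} expressed those of $\bF_q[z]/z^n$ in terms of big Witt vectors, from which the cyclic summands can be read off.

In mixed characteristic, the first results concerned low degrees. Evens and Friedlander~\cite{ef} found $\K_3(\bZ/p^2)$ and $\K_4(\bZ/p^2)$ for $p\geq5$. Trace methods allowed Brun~\cite{brun} to reach degree $p-3$ for $\bZ/p^n$, and Angeltveit~\cite{angeltveit} to reach degree $2p-2$ for $R$.

Antieau, Krause, and Nikolaus identified $\K_{2i-1}(R;\bZ_p)$ with $\mathrm{H}^1$ of the syntomic complex $\bZ_p(i)(R)$ of~\cite{bms2}. Building on the descent method of Liu and Wang~\cite{lw}, they represented this complex by matrices whose size grows linearly with $i$. They also proved~\cite[Thm.~1.4, Prop.~1.5]{akn} that $\K_{2i-2}(R)=0$ and
\begin{equation}\label{eq:order}
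\#\K_{2i-1}(R;\bZ_p)=q^{i(n-1)}\qquad\text{whenever }\ i-1\geq\bigl(\tfrac{p}{p-1}\bigr)^2(p^n-1).
\end{equation}

Since then, Hahn, Levy, and Senger~\cite{hls} have computed $\K_*(\bZ/p^n)$ modulo $(p,v_1^k)$ for $p$ odd and $k<p^{n-2}$, and Krause and Senger~\cite{ks} have determined exactly which even groups vanish. None of these works gives a formula for the odd groups of a fixed ring $\bZ/p^n$, $n\geq 2$, in infinitely many degrees.

\section{New results}

Let $p\geq 17$ and $n\geq2$. Given a weight $i$, put
\[
r_s=\Bigl\lfloor i+\frac ip+\cdots+\frac{i}{p^{s-1}}\Bigr\rfloor\quad(1\leq s\leq n),\qquad \xi=r_n-i,\qquad \kappa=\Bigl\lfloor\frac{i}{p^{n-1}}\Bigr\rfloor.
\]

\begin{definition}\label{def:generic}
A positive integer $x$ is \emph{clear} if $v(y)\leq|y-x|/7$ for every positive integer $y$. The weight $i$ is \emph{generic} if the following $2n+2$ integers are clear:
\[
r_1,\ldots,r_n,\qquad \fl{i/p},\ldots,\fl{i/p^{n-1}},\qquad i-\kappa,\qquad \xi+\kappa,\qquad\fl{(\xi+\kappa)/p}.
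\]
\end{definition}

Let $k_1$ be the largest integer $k\leq\kappa$ for which $p$ divides $k(i-k)(\xi+k)$. Put $\epsilon=0$ if $p$ divides $k_1(i-k_1)$, and $\epsilon=1$ otherwise.

\begin{theorem}\label{thm:main}
Let $i\geq np^{n+1}$ be a generic weight, and put
\[
b=(n-1)i-\xi+\epsilon-v\left(\frac{i!\,(\xi+\kappa)!\,(i-\kappa-1)!}{\kappa!\;r_n!}\right).
\]
If $\epsilon=0$, then there is an isomorphism of abelian groups
\[
\K_{2i-1}(W/p^n;\bZ_p)\;\cong\; W/p^b\;\oplus\bigoplus_{i/p<k<i}W/(i-k)\;\oplus\bigoplus_{\kappa<k<i/p}W/pk(i-k)\;\oplus\bigoplus_{r_n/p<a\leq\xi+\kappa}W/pa.
\]
If $\epsilon=1$, then the same holds after the summand with $a=\xi+k_1$, which is $W/p^2$, is replaced by $W/p$.
\end{theorem}

\begin{proposition}\label{prop:density}
The set of generic weights has a natural density, which is at least $1-28(n+1)/p$. If $p\geq73$, then this density is positive for every $n$.
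\end{proposition}

Counting multiples of powers of $p$ in the three intervals of Theorem~\ref{thm:main} gives the following.

\begin{corollary}
For $i$ as in Theorem~\ref{thm:main}, one has $b=i\bigl(n-1-2\frac{1-p^{1-n}}{p-1}\bigr)+O(\log i)$. For $h\geq2$, the number of summands $W/p^h$ is
\[
i\cdot\frac{p-1}{p^h}\left(\frac{3p-1}{p^2}-\frac{p+1}{p^n}\right)+O(1).
\]
For $h=1$, one subtracts $i(p^{-1}-p^{1-n})$ from this expression.
\end{corollary}

The proof of Theorem~\ref{thm:main} exhibits a cocycle for each summand. Section~\ref{sec:cocycles} describes cocycles as power series in one variable $z$. We regard these as meromorphic functions on the $p$-adic unit disc, and Section~\ref{sec:parts} builds them from principal parts along the circles $|z^{p^s}|=|p|$. After some estimates in Section~\ref{sec:estimates}, we show in Section~\ref{sec:summands} that the group in the theorem embeds in $\K_{2i-1}(R;\bZ_p)$. By~\eqref{eq:order}, the two groups have the same order. Proposition~\ref{prop:density} is proved in Section~\ref{sec:density}.

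\section{Computations}

\subsection{$\bZ/101^3$}

Take $p=101$, $n=3$, and $i=10^9$. Then $\kappa=98029$ and $\xi=9999019$. The eight integers in Definition~\ref{def:generic} have residues $10,71,29,61,59,52,78,81$ modulo $p$. They are far below $p^5$, and none lies within $28$ of a multiple of $p^2$, so $i$ is generic. Here $k_1=\kappa-49$ and $\epsilon=0$. The theorem gives
\[
\K_{1999999999}(\bZ/p^3;\bZ_p)\cong(\bZ/p)^{19410841}\oplus(\bZ/p^2)^{289248}\oplus(\bZ/p^3)^{2862}\oplus(\bZ/p^4)^{28}\oplus\bZ/p^{1980001965}.
\]

\subsection{$\bZ/9$}

The prime $3$ is outside the range of Theorem~\ref{thm:main}, but the formula can still be evaluated there. For the weights $4\leq i\leq14$ prime to $3$, it gives the following exponents of elementary divisors.
\begin{center}
\begin{tabular}{|r|l||r|l|}\hline
$\K_7$&$1,3$&$\K_{19}$&$1,1,1,2,5$\\
$\K_9$&$1,4$&$\K_{21}$&$1,1,1,2,6$\\
$\K_{13}$&$1,1,5$&$\K_{25}$&$1,1,1,1,2,7$\\
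$\K_{15}$&$1,1,6$&$\K_{27}$&$1,1,1,1,2,8$\\\hline
\end{tabular}
\end{center}
All eight entries agree with the machine computations in~\cite[Fig.~4]{announcement}. Some hypothesis is needed, however: for $i=16$ the formula gives $1,1,1,1,2,3,7$, while the true answer is $1,1,1,1,2,2,8$.

\section{Syntomic cocycles}\label{sec:cocycles}

Let $A^s=W\llbracket z_0,\ldots,z_s\rrbracket$, with $\varphi(z_j)=z_j^p$, and map $A^s$ to $R$ by $z_j\mapsto p$. Write $z=z_0$ and $\Sfr=A^0$, and put
\[
E_s=p-z^{p^s},\qquad u_s=E_s/p,\qquad\lambda=\prod_{s\geq1}u_s.
\]
Let $\Delta^s$ be the Nygaard-completed, Frobenius-twisted prismatic cohomology of $R$ relative to the $\delta$-ring $A^s$, as defined in~\cite{delta}. We use the following results of Antieau, Krause, and Nikolaus~\cite[Secs.~2--4]{akn}; see also~\cite[Sec.~4]{announcement} and the summary in~\cite[Sec.~2]{ks}.
\begin{enumerate}
\item[(1)] $\Delta^\bullet$ is a cosimplicial discrete $\delta$-ring. It is complete for a filtration in which each $z_j$ has weight $1$, and $\gr\,\Delta^s$ is the divided power envelope of $(z^n,z_1-z,\ldots,z_s-z)$ in $W[z_0,\ldots,z_s]$.
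\item[(2)] The $\Sfr$-module $\Delta^0$ is topologically generated by the products $\prod_u f_u^{a_u}$ with $0\leq a_u<p$. Here $f_0=z^n$, and $f_{u+1}$ is $\varphi(f_u)/E_1^{p^u}$ times a unit of $\Sfr$.
\item[(3)] $\Nscr^{\geq i}\Delta^s=\varphi^{-1}(E_1^i\Delta^s)$. The Breuil--Kisin twist $\Delta^s\{1\}$ is free on an element $t$, coming from $\Delta^0\{1\}$, with $\varphi(t)=t/E_1$.
\item[(4)] $\bZ_p(i)(R)$ is the totalization of the fiber of $\mathrm{can}-\varphi\colon\Nscr^{\geq i}\Delta^\bullet\{i\}\to\Delta^\bullet\{i\}$. For $i\geq1$, its cohomology is finite and its $\mathrm{H}^1$ is $\K_{2i-1}(R;\bZ_p)$.
\end{enumerate}

By (1), $\Delta^s$ is a subring of $W[1/p]\llbracket z_0,\ldots,z_s\rrbracket$, closed in the $(z_0,\ldots,z_s)$-adic topology. As in the theory of Kisin modules~\cite{kisin}, we identify $t$ with $\lambda$. Then $\Delta^s\{i\}$ becomes $M^s=\lambda^i\Delta^s$, with Frobenius $\varphi_i=p^{-i}\varphi$. The cosimplicial maps become substitutions of variables. Indeed, the ratio of the two images of $t/\lambda$ in degree $1$ is a $\varphi$-invariant power series which is $1$ on the diagonal, so it is $1$.

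Write $M=M^0$ and define
\[
\Phi_l=\prod_{s\geq1}E_s^{\fl{l/p^s}},\qquad I_l=\frac{\Phi_l}{\Phi_{l-1}}=E_1\cdots E_{v(l)},\qquad T_l=\frac{z^{nl}\lambda^i}{\Phi_l},\qquad T'_l=z^nT_{l-1}=I_lT_l.
\]
By (2), $M$ is the $z$-adic closure of $\sum_{l\geq0}\Sfr T_l$. We also put $G_l=E_0^{i-l}T_l$. Since $\Phi_{pl}=E_1^l\varphi(\Phi_l)$, we have
\begin{equation}\label{eq:frob}
\varphi_i(G_l)=T_{pl},\qquad\varphi_i(T_l)=E_1^{l-i}T_{pl},\qquad\varphi_i(T'_l)=E_1^{l-i-1}T'_{pl}.
\end{equation}

We need a logarithmic variant of the operator $\nabla$ of~\cite{akn}. Let $\tau$ be a variable with $\varphi(\tau)=\tau^p$, and let $B=\Sfr[\tau]\{(\tau^p-1)/E_1\}^\wedge$ be the prismatic envelope over the prism $(\Sfr,(E_1))$. By~\cite[Prop.~3.13, Cor.~2.39]{prisms}, $B$ is $(p,z)$-completely flat over $\Sfr$, and $B/z$ is the completed divided power envelope of $(\tau-1)$ in $W[\tau]$. Lift the basis $(\tau-1)^r/r!$ of $B/z$ to a topological $\Sfr$-basis of $B$ which begins with $1$ and $\tau-1$. Let $\theta\colon B\to\Sfr$ be the coefficient of $\tau-1$. After inverting $p$ and completing at $z$, we obtain an operator
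\[
D\colon W[1/p]\llbracket z\rrbracket\to W[1/p]\llbracket z\rrbracket,\qquad Df=\theta\bigl(f(\tau z)\bigr).
\]
Let $\Hscr\subset W[1/p]\llbracket z\rrbracket$ be the ring of series which converge on the open unit disc. For $s,h\geq1$, consider the ideal
\[
\bfr_{s,h}=(p^h,\ p^{h-1}z^{p^s},\ p^{h-2}z^{p^{s+1}},\ \ldots,\ z^{p^{s+h-1}})\subset\Sfr.
\]

\begin{lemma}\label{lem:D}
The operator $D$ has the following properties.
\begin{enumerate}
\item[(a)] $DM\subset zM$. If $x\in M[1/p]$ and $Dx\in zM$, then $x(z_1)-x(z)\in M^1$.
\item[(b)] If $F$ is the product of $z^a$, $a\geq0$, with integer powers of $\lambda$ and of finitely many $E_s$, $s\geq1$, then $D$ preserves $F\Sfr$ and $F\Hscr$.
\item[(c)] Let $g=cz^a\prod_{t\geq1}E_t^{m_t}$ be a finite product with $c\in W[1/p]$ and $a\geq0$. If $p^{s+h-1}$ divides $a$ and every $p^tm_t$, then $Dg\in\bfr_{s,h}\,g$.
\end{enumerate}
\end{lemma}

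\begin{proof}
(a) Put $\Theta(c)=\theta(c(z,\tau z))$ for a series $c(z,z_1)$. Since $\theta(\tau^a)\equiv a$ modulo $z$, the map induced by $\Theta$ on associated gradeds is $c\mapsto z(\partial c)(z,z)$, where $\partial$ is the derivative in the second variable.

The ring $\Delta^1$ contains $y=(z_1^p-z^p)/E_1$, because $z_1-z\in\Nscr^{\geq1}\Delta^1$. It is topologically generated over $\Delta^0$ by monomials in $z_1-z$ and the $\delta^j(y)$, as one checks on $\gr\,\Delta^1$ using~\cite[Cor.~2.39]{prisms}. Under $z_1\mapsto\tau z$, all these monomials except $1$ map into $zB$, and $\theta(1)=0$. Thus $\Theta(M^1)\subset zM$, and in particular $DM\subset zM$.

Now suppose that $Dx\in zM$ but $x(z_1)-x(z)\notin M^1$. After subtracting an element of $M^1$, this series has a leading homogeneous term $c\notin\gr\,\Delta^1$. On the other hand, $c(z,z)$ and $(\partial c)(z,z)$ lie in $\gr\,\Delta^0$, and
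\[
c(z,z_2)-c(z,z_1)-c(z_1,z_2)\in\gr\,\Delta^2.
\]
Differentiating in $z_2$ and setting $z_2=z_1$ gives $\partial c\in\gr\,\Delta^1$. As $\gr\,\Delta^1$ is the divided power algebra on $z_1-z$ over $\gr\,\Delta^0$, integration gives $c\in\gr\,\Delta^1$, a contradiction.

(b) For $s\geq1$, the element $Y_s=(\tau^{p^s}-1)/E_s$ lies in $B$, and $E_s(\tau z)=E_s\cdot(1-z^{p^s}Y_s)$. Therefore $D(Fz^r)\in Fz^r\Sfr$ for all $r\geq0$, which implies both claims.

(c) The $p$th power map sends the group $1+\bfr_{s,h}B$ into $1+\bfr_{s,h+1}B$. The elements $\tau^{p^s}=1+E_sY_s$ and $(1-z^{p^t}Y_t)^{p^{s-t}}$, for $t\leq s$, lie in $1+\bfr_{s,1}B$. For $t\geq s$, the element $1-z^{p^t}Y_t$ lies in $1+\bfr_{s,t-s+1}B$. Hence $g(\tau z)\in g\cdot(1+\bfr_{s,h}B)$, and we apply $\theta$.
\end{proof}

\begin{proposition}\label{prop:embed}
The group
\[
\Kscr=\{x\in M[1/p]\ :\ Dx\in zM\ \text{ and }\ x-\varphi_ix\in M+\varphi_iM\}\,/\,M
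\]
embeds in $\K_{2i-1}(R;\bZ_p)$.
\end{proposition}

\begin{proof}
Put $N^s=M^s\cap\varphi_i^{-1}M^s$. By (3) and (4), $\K_{2i-1}(R;\bZ_p)=\mathrm{H}^0(\bZ_p(i)(R)\otimes\bQ_p/\bZ_p)$ is
\[
\{x\in N^0[1/p]\ :\ x-\varphi_ix\in M\ \text{ and }\ x(z_1)-x(z)\in N^1\}\,/\,N^0.
\]
Each class in $\Kscr$ has a representative $x$ with $x-\varphi_ix\in M$. It is unique modulo $N^0$ and lies in $N^0[1/p]$. By Lemma~\ref{lem:D}(a), $c=x(z_1)-x(z)$ lies in $M^1$. So does $c-\varphi_ic$, whence $c\in N^1$.
\end{proof}

\section{Principal parts}\label{sec:parts}

From now on, a function is a meromorphic function on the open unit disc, defined over $W[1/p]$. A \emph{monomial} is a nonzero constant times a finite product of integer powers of $z$, $\lambda$, and the $E_s$ with $s\geq0$. Let $C_s$ be the circle $v(z)=p^{-s}$, which contains the zeros of $E_s$, and let $O_s$ be the disc $v(z)>p^{-s}$. We write $v_s$ for the Gauss valuation at $C_s$, so that $v_s(z)=p^{-s}$ and $v_s(E_t)=\min(1,p^{t-s})$.

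Let $S$ be one of these circles or discs. For a function $f$, let $\pp f$ be the sum of its principal parts at the points of $S$. We expand this rational function at infinity:
\[
\pp f=\sum_{d\geq1}f_dz^{-d},\qquad f_d=\sum_{\alpha\in S}\mathrm{Res}_\alpha\,z^{d-1}f\,dz.
\]
We call $f$ \emph{integral} if all $f_d$ lie in $W$, and \emph{$s$-small} if $v(f_d)\geq\frac12\fl{(d-1)/p^s}$ for all $d$. Since $(zf)_d=f_{d+1}$, both properties are preserved by multiplication by $\Sfr$. The formation of $\pp f$ commutes with $\varphi$, provided that the index of $S$ is raised by one.

If $f$ is a monomial and $S$ is $O_s$ or $O_{s+1}$, then $f_d$ is a Laurent coefficient of $f$ on an annulus adjacent to $C_s$. If $S=C_s$, it is the difference of two such coefficients. In all three cases $v(f_d)\geq v_s(f)+d/p^s$. In particular,
\begin{equation}\label{eq:gauss}
v_s(f)\geq-1\ \Longrightarrow\ f\text{ is $s$-small},\qquad\qquad v_s(f)\geq0\ \Longrightarrow\ \pp f\equiv0\bmod p.
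\end{equation}

For a function $g$ and a monomial $F$, put $[g]_F=F\pp{g/F}$. If $F'\in W[z]F$, then $[g]_{F'}-[g]_F$ is $F$ times the polynomial part of $(F'/F)\pp{g/F'}$. It therefore lies in $W[z][1/p]F$, and
\begin{equation}\label{eq:step}
[g]_{F'}-[g]_F\in W[z]F\quad\text{if $g/F'$ is integral}.
\end{equation}
Now $T'_l$ is a multiple of both $T_{l-1}$ and $T_l$. By telescoping, $[g]_{T_j}-[g]_{T_{j'}}\in M[1/p]$ for $j<j'$, and
\begin{equation}\label{eq:telescope}
[g]_{T_j}-[g]_{T_{j'}}\in M\quad\text{if $g/T'_l$ is integral for all $j<l\leq j'$}.
\end{equation}
To detect elements outside $M$, let $\pi_l(x)\in z^{-1}W[1/p][z^{-1}]$ be the principal part of $x/T'_l$ at $z=0$, for $l\geq1$. If $x\in M$, then $\pi_l(x)$ has coefficients in $W$. Indeed, $T_k/T'_l$ lies in $W[z^{\pm1}]$ for $k<l$ and has no pole at $0$ for $k\geq l$.

\begin{definition}
A \emph{segment} is a tuple $(g,S,j,j')$, where $g=cz^a\prod_{t\geq1}E_t^{m_t}$ is a monomial with $a\geq0$, the set $S$ is $O_n$ or a circle $C_s$ with $s\geq1$, and $0\leq j<j'$ are integers such that $g/(zT_j)$ and $g/(zT_{j'})$ are integral. Its \emph{value} is $[g]_{T_j}-[g]_{T_{j'}}\in M[1/p]$.
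\end{definition}

\begin{proposition}\label{prop:segment}
Let $x$ be the value of a segment $(g,S,j,j')$. Unless stated otherwise, $l$ runs over $j<l\leq j'$.
\begin{enumerate}
\item[(a)] The series $\pi_l(x)+\pp{g/T'_l}$ has coefficients in $W$. For $l\notin(j,j']$, so does $\pi_l(x)$.
\item[(b)] If $Dg=0$, or if $Dg\in\bfr_{s,h}\,g$ and every $p^hg/(zT'_l)$ is $s$-small, then $Dx\in zM$.
\item[(c)] If $j\geq i$ and every $E_0^{l-i-1}g/T'_l$ is integral, then $\varphi_ix\in M$. These hypotheses hold if every $p^hg/T'_l$ is $s$-small and $j-i\geq(2h-1)p^s$.
\item[(d)] Suppose that $g$ is a function of $z^p$ and that $p$ divides $j$ and $j'$. If every $p^hg/T'_l$ is $s$-small and $pi-j'\geq(2h-1)p^s$, then $x\in\varphi_iM$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The element $[g]_{T'_l}-[g]_{T_{j'}}$ lies in $\sum_{k\geq l}W[z][1/p]T_k$, so $\pi_l$ kills it. The rest of $x$, divided by $T'_l$, is the Laurent polynomial
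\[
(T_j/T'_l)\pp{g/T_j}-\pp{g/T'_l},
\]
and the first term has an integral expansion at infinity. For $l\leq j$ we have $\pi_l(x)=0$. For $l>j'$, the Laurent polynomial $x/T'_l$ is a difference of two terms with integral expansions.

(b) Let $F$ be $zT_j$ or $zT_{j'}$, and let $H$ be the denominator of $\pp{g/F}$. Then $[g]_F\in(F/H)\Sfr$, and $F/H$ has no pole at $0$. By Lemma~\ref{lem:D}(b), $D[g]_F=Ff$ with $f\in H^{-1}\Sfr$. Since $([g]_F-g)/F$ has no pole on $S$, the same lemma shows that $D([g]_F-g)/F$ has none. Thus $\pp f=\pp{Dg/F}$. Weierstrass division gives $f-\pp f\in\Sfr$, and so
\[
D[g]_F-[Dg]_F\in\Sfr F\subset zM.
\]
By~\eqref{eq:step}, $x\equiv[g]_{zT_j}-[g]_{zT_{j'}}$ modulo $M$. As $DM\subset zM$, we get
\[
Dx\equiv z\bigl([Dg/z]_{T_j}-[Dg/z]_{T_{j'}}\bigr)\pmod{zM}.
\]
Multiplying an $s$-small function by $z^{p^{s+r}}$ makes its coefficients divisible by $p^{\lceil p^r/2\rceil}$, hence by $p^{r+1}$. So every $Dg/(zT'_l)$ is integral, and~\eqref{eq:telescope} applies.

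(c) The monomials $T_j$ and $T_{j'}$ are multiples of $G_j$ and $G_{j'}$, and $E_0^{i+1-l}T'_l$ is a multiple of both $G_{l-1}$ and $G_l$. By~\eqref{eq:step}, $x\in\sum_kW[z]G_k$, which $\varphi_i$ maps into $M$. For the second claim, multiplying an $s$-small function by $p^{J-r}z^r$ gives coefficients of valuation at least $J-r+\frac12\fl{r/p^s}\geq\frac12\fl{J/p^s}$. This exceeds $h-1$ when $J\geq(2h-1)p^s$.

(d) Write $g=\varphi_ig'$, and lower the index of $S$ by one when dealing with $g'$. By~\eqref{eq:frob}, $x=\varphi_ix'$ with $x'=[g']_{G_{j/p}}-[g']_{G_{j'/p}}$. Since $j'/p\leq i$, equation~\eqref{eq:step} gives $x'\equiv[g']_{T_{j/p}}-[g']_{T_{j'/p}}$ modulo $M$. For $j/p<l\leq j'/p$, we have $\varphi(g'/T'_l)=E_1^{i+1-l}g/T'_{pl}$ and $i+1-l\geq(2h-1)p^{s-1}$. This function is integral by the argument in (c), with $z^p$ in place of $z$. Hence $x'\in M$ by~\eqref{eq:telescope}.
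\end{proof}

Some cocycles will be sums of segments along a Frobenius orbit.

\begin{lemma}\label{lem:orbit}
Let $0\leq j_0<k\leq i$ and $g_0=cu_0^{i-k}$. Put $g_s=\varphi_i^s(g_0)$ and $j_s=p^sj_0$. Suppose that $(g_s,C_s,j_s,p^sk)$ is a segment with value $x_s$ for $1\leq s\leq t$, and that $\varphi_ix_t\in M$. Then $x=x_1+\cdots+x_t$ satisfies $x-\varphi_ix\in M+\varphi_iM$.
\end{lemma}

\begin{proof}
The function $g_s/T_{p^sk}$ has no pole on $C_s$, so $x_s=[g_s]_{T_{j_s}}$. The same formula defines $x_0=0$. It suffices to show that $x_{s+1}-\varphi_ix_s\in M+\varphi_iM$ for $0\leq s<t$. If $j_s\geq i$, then $\varphi_iT_{j_s}$ is a multiple of $T_{j_{s+1}}$, and the difference lies in $M$ by~\eqref{eq:step}. If $j_s<i$, then the difference is $\varphi_i([g_s]_{G_{j_s}}-[g_s]_{T_{j_s}})$. It lies in $\varphi_iM$ by~\eqref{eq:step}, because $\varphi(g_s/G_{j_s})=g_{s+1}/T_{j_{s+1}}$ is integral.
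\end{proof}

\section{Estimates in generic weights}\label{sec:estimates}

In this section and the next, $i\geq np^{n+1}$ is generic. Note that $i=r_1$ is clear. If $y_1,\ldots,y_r$ are consecutive positive integers, all within distance $r$ of a clear integer, then
\begin{equation}\label{eq:clear}
v(y_1\cdots y_r)\leq\max_jv(y_j)+v((r-1)!)\leq\frac r7+\frac r{16}\leq\frac r4.
\end{equation}

Put $d_1=p$. For $2\leq s\leq n$, put
\[
P_s=p+\cdots+p^{s-1},\qquad\xi_s=r_s-i=\fl{r_{s-1}/p},\qquad\rho_s=r_{s-1}-p\xi_s,\qquad d_s=(i+1)P_s-p^s\xi_s.
\]
Thus $\xi_n=\xi$. We have $7\leq\rho_s\leq p-7$ because $r_{s-1}$ is clear. Since $r_{s-1}=\fl{iP_s/p^{s-1}}$, it follows that
\begin{equation}\label{eq:d}
p^{s-1}<d_s<(\rho_s+3)p^{s-1}<p^s.
\end{equation}

Let $1\leq s\leq n$ and $L=p^sk$. Counting the factors $E_t$ in $I_l\cdots I_{L-1}$, or in $I_L\cdots I_{l-1}$, gives
\begin{equation}\label{eq:slope}
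v_s(T'_L/T'_l)\geq\frac{(n-s)(L-l)}{p^s}+
\begin{cases}
-v\bigl((k-1)\cdots(k-\mu)\bigr)&\text{if $l\leq L$, with $\mu=\fl{(L-l)/p^s}$,}\\
v\bigl(k\cdots(k+\mu-1)\bigr)&\text{if $l\geq L$, with $\mu=\lceil(l-L)/p^s\rceil$.}
\end{cases}
\end{equation}

In two places we need a sharper bound than~\eqref{eq:gauss}. Put $\kappa'=\kappa$ if $\epsilon=0$, and $\kappa'=k_1-1$ if $\epsilon=1$. In the second case, $\xi+k_1=p\fl{(\xi+\kappa)/p}$, so $v(\xi+k_1)=1$ and $k_1<\kappa$.

\begin{lemma}\label{lem:binomial}
Let $2\leq s\leq n$ and $S=C_s$. Let $A_0,m_0$, and $\mu\geq0$ be integers such that either
\begin{enumerate}
\item[(i)] $A_0=\xi_s$ and $m_0\in\{i,i+1\}$, or
\item[(ii)] $s=n$, $A_0=\xi+\kappa'$, $m_0=i-\kappa'$, and $\mu=0$.
\end{enumerate}
Let $f=z^{-a}u_s^{-m_0-\mu}U$, where $a\leq p^s(A_0-2\mu)+d_s+1$ and the monomial $U$ is a product of integer powers of $1-p/z^{p^t}$ for $1\leq t<s$ and of $u_t$ for $t>s$. Then
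\[
v(f_d)\geq v\binom{A_0+m_0-1}{A_0}-A_0+\frac34\Bigl\lfloor\frac{d-1}{p^s}\Bigr\rfloor+\frac32\mu
\]
for all $d\geq1$. Equality holds if $\mu=0$ and $d=a-p^sA_0$.
\end{lemma}

\begin{proof}
On the open annulus between $C_{s-1}$ and $C_{s+1}$, we have $|U-1|<1$. So its Laurent expansion $U=\sum U_Jz^J$ satisfies $v(U_0)=0$ and $v(U_J)\geq\max(-J/p^{s+1},-J/p^{s-1})$. Put $m=m_0+\mu$ and $\beta(A,m)=\binom{A+m-1}{m-1}$. By the substitution $w=z^{p^s}/p$, the residues of $z^Nu_s^{-m}\,dz/z$ on $C_s$ sum to $-p^{-A}\beta(A,m)$ if $N=-p^sA$. They sum to zero if $p^s\nmid N$. Hence
\begin{equation}\label{eq:sum}
f_d=-\sum_{A\in\bZ}U_{a-d-p^sA}\;p^{-A}\beta(A,m).
\end{equation}

Put $\nu(y)=v((A_0+1)\cdots(A_0+y))$ for $y\geq1$, and $\nu(y)=0$ for $y\leq0$. We claim that
\begin{equation}\label{eq:nu}
y+\nu(y)<py-\rho_s-3\qquad(y\geq1).
\end{equation}
In case (i), the left side is the valuation of the product of the $py-\rho_s\geq7$ integers following $r_{s-1}$, so~\eqref{eq:clear} applies. In case (ii), the clearness of $\fl{(\xi+\kappa)/p}$ gives $\nu(y)\leq2y$, and $3y<p(y-1)+4\leq py-\rho_s-3$.

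Fix $A$ and put $r=A_0-A$. Then
\begin{equation}\label{eq:ratio}
v(\beta(A,m))-v(\beta(A_0,m_0))\geq-\tfrac14\max(r-\mu,0)-\tfrac14\mu-\nu(-r).
\end{equation}
For $A\geq0$, this follows by writing out the factorials and applying~\eqref{eq:clear} near $r_s$ and near $i$, since $A_0+m_0\in\{r_s,r_s+1\}$. For $-m<A<0$, we have $\beta(A,m)=0$. For $A\leq-m$, use that $\beta(A,m)$ is an integer and that $v(\beta(A_0,m_0))\leq(A_0+m_0)/4\leq(r-\mu)/4$.

Write $r=y+\bar d+2\mu$ with $\bar d=\fl{(d-1)/p^s}$. The index $J=a-d-p^sA$ is at most $p^sy+d_s$. By~\eqref{eq:d}, the integer $v(U_J)$ is at least $-y/p$ if $y\geq0$, and at least $p|y|-\rho_s-3$ if $y<0$. We combine this with~\eqref{eq:ratio}. The valuation of the $A$th term of~\eqref{eq:sum} exceeds the asserted bound by at least
\[
\bigl(\tfrac34-\tfrac1p\bigr)y\quad\text{if }y\geq0,\qquad\qquad p|y|-\rho_s-3-|y|-\nu(|y|)\quad\text{if }y<0.
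\]
By~\eqref{eq:nu}, the excess is positive unless $y=0$. If $\mu=0$ and $d=a-p^sA_0$, then the term with $y=0$ has $A=A_0$ and $J=0$, and it attains the bound.
\end{proof}

\section{The cyclic summands}\label{sec:summands}

We index the summands in Theorem~\ref{thm:main} by the integers $k$ with $r_n/p-\xi<k\leq i$. The index $k=i$ stands for $W/p^b$, and an index $k\leq\kappa$ stands for $a=\xi+k$. Write $W/p^{h_k}$ for the $k$th summand. For each $k$ with $h=h_k\geq1$, we construct a class in $\Kscr$ as a sum of values of segments. Each segment will be of one of two kinds.

\begin{definition}
Given $h$, a segment $(g,S,j,j')$ is \emph{negligible} if $\pp{p^hg/T'_l}\equiv0$ modulo $p$ for all $j<l\leq j'$. It has a \emph{peak} at $(s,L)$, where $1\leq s\leq n$, $p^s\mid L$, and $j<L\leq j'$, if
\begin{enumerate}
\item[(1)] $p^hg/T'_l$ is $s$-small for $j<l\leq j'$,
\item[(2)] $\pp{p^hg/T'_l}\equiv0$ modulo $p$ for $j<l\leq L-p^s$, and
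\item[(3)] the coefficient of $z^{-d_s}$ in $\pp{p^hg/T'_L}$ is a unit.
\end{enumerate}
\end{definition}

In either case, $p^h$ times the value lies in $M$, by~\eqref{eq:telescope}.

\subsection{The indices $\kappa\leq k<i$ prime to $p$}\label{sec:first}

Put $g_0=cu_0^{i-k}$, $g_s=\varphi_i^s(g_0)$, and $L_s=p^sk$. For $1\leq s\leq n$, the function $g_s/T'_{L_s}$ has simple poles on $C_s$. Put $V_s=1+v_s(g_s/T'_{L_s})$. From~\eqref{eq:frob} and the definition of $T'_l$, we obtain
\begin{equation}\label{eq:V}
V_{s+1}=V_s+\frac{L_s-i-1}{p^s},\qquad V_s\equiv-\frac{d_s}{p^s}\pmod\bZ.
\end{equation}
Let $e=v(i-k)$, and let $\sigma\leq n$ be defined by $i<L_\sigma<pi$. Then $h=e$ if $\sigma=1$, and $h=e+1$ otherwise. This includes $k=\kappa$, where $\sigma=n$, $e=0$, and $h=1$. Choose $c$ so that $\fl{V_\sigma}=-h$. By~\eqref{eq:V} and~\eqref{eq:d}, $V_\sigma$ is the smallest of the $V_s$, and
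\[
V_1\geq-e,\qquad V_s\geq-e-1+p^{-s}\quad(s\geq2).
\]

Put $w=\max(1,2e)$ and $j_s=p^s(k-w)$. Let $t=n$ if $e=0$, and $t=n-1$ if $e\geq1$. In the second case $k\geq\kappa+7e$, because $i-\kappa$ is clear. Thus $\sigma\leq t$ in both cases. For $1\leq r<w$, we have $v(i-r)<e$ and hence $v(k-r)=v(i-r)$. So~\eqref{eq:clear} and~\eqref{eq:slope} give
\begin{equation}\label{eq:first}
v_s(g_s/T'_l)\geq V_s-1+\lceil3\mu/4\rceil,\qquad\mu=\fl{(L_s-l)/p^s},
\end{equation}
for $1\leq s\leq t$ and $j_s<l\leq L_s$. The same count of factors gives
\[
v_s\bigl(g_s/(zT_{j_s})\bigr)=V_s-1+\Bigl((n-s)w-v\bigl((k-1)\cdots(k-w+1)\bigr)\Bigr)+\Bigl(1+p^{-1}+\cdots+p^{1-s}-p^{-s}\Bigr).
\]
Both brackets are nonnegative. The first is at least $e+1$ if $e\geq1$, and the second is at least $1$ if $s\geq2$. The total is therefore at least $-1$ in all cases, and $(g_s,C_s,j_s,L_s)$ is a segment by~\eqref{eq:gauss}. Call its value $x_s$.

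By Lemma~\ref{lem:D}(c), $Dg_s\in\bfr_{s,e+1}\,g_s$. By~\eqref{eq:first}, $v_s(p^{e+1}g_s/(zT'_l))\geq-1$. Hence $Dx_s\in zM$, by Proposition~\ref{prop:segment}(b). Next, $j_t-i\geq hp^t$. For $e=0$ this holds because $j_n\geq p^n(\kappa-1)$, and for $e\geq1$ because $j_{n-1}-i>(5e-1)p^{n-1}$. So $v_t(E_0^{l-i-1}g_t/T'_l)\geq-1$, and $\varphi_ix_t\in M$ by Proposition~\ref{prop:segment}(c). Lemma~\ref{lem:orbit} now shows that $x_1+\cdots+x_t$ defines a class in $\Kscr$.

If $V_s\geq1-h$, then the $s$th segment is negligible by~\eqref{eq:first} and~\eqref{eq:gauss}. Otherwise, as happens for $s=\sigma$, it has a peak at $(s,L_s)$. Conditions (1) and (2) follow from the same two statements. For (3), write $\pp{p^hg_s/T'_{L_s}}=Q/E_s$ with $\deg Q<p^s$. The value of $Q$ at a root of the Eisenstein polynomial $E_s$ has valuation $h+V_s=1-d_s/p^s$. Therefore the reduction of $Q$ modulo $p$ has order exactly $p^s-d_s$ at $z=0$.

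\subsection{The index $k=i$}

Keep the notation $g_s$, $L_s$, and $V_s$. The $g_s$ are now constants, and~\eqref{eq:V} still holds. Put $j_s=p^s\kappa'$ for $1\leq s\leq n$. With $U$ as in Lemma~\ref{lem:binomial} for $s=n$, we have
\[
1/(z^{p^{n-1}}T_{j_n})=\pm p^{(n-1)i+\kappa'+v(\kappa'!)}\,z^{-a}u_n^{\kappa'-i}U,\qquad a=j_n+iP_n+p^{n-1}\leq p^n(\xi+\kappa')+d_n.
\]
Choose $c$ so that $v(g_n)=-\omega$, where
\[
\omega=(n-1)i-\xi+v(\kappa'!)+v\binom{r_n-1}{\xi+\kappa'}.
\]
By case (ii) of the lemma, $g_n/(z^{p^{n-1}}T_{j_n})$ is integral. For $s<n$, we have $j_s\leq i$ and $\varphi_i(z^{p^{s-1}}G_{j_s})=z^{p^s}T_{j_{s+1}}$. By descending induction, $g_s/(z^{p^{s-1}}T_{j_s})$ is integral on $C_s$ for all $s\geq1$. Thus $(g_s,C_s,j_s,L_s)$ is a segment for $1\leq s\leq n$. Its value $x_s$ satisfies $Dx_s\in zM$, because $Dg_s=0$.

Since $v(g_1)=(n-1)i-\omega$ and $v_1(T_{pi})=(n-1)i-v(i!)$, we find
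\[
-V_1=(n-1)i-\xi-v\left(\frac{i!\,(\xi+\kappa')!\,(i-\kappa'-1)!}{\kappa'!\,(r_n-1)!}\right)=b.
\]
For the last equality, note that $p\nmid r_n$. Lowering $\kappa'$ from $y$ to $y-1$ changes the middle expression by $v(\xi+y)-v(y)-v(i-y)$. When $\epsilon=1$, this change is $0$ for $k_1<y\leq\kappa$ and $1$ for $y=k_1$. The inequality $v(y!)\leq y/16$ also shows that $b\geq i/2$.

For $s\leq n-1$, inequality~\eqref{eq:first} holds because $i$ is clear. By~\eqref{eq:V}, $V_s\geq1-b$ for $s\geq2$. As in Section~\ref{sec:first}, the first segment has a peak at $(1,pi)$, and those with $1<s<n$ are negligible.

For $s=n$, use $v\binom{r_n-1}{\xi+\kappa'}\leq1+\log_pi$ and $v_n(I_{j_n})\leq2+\log_pi$. Together with~\eqref{eq:slope}, these give
\[
v_n(g_n/T'_l)\geq v_n(g_n/T'_{j_n})\geq-4-2\log_pi\qquad(l>j_n).
\]
Since $i\geq np^{n+1}$ and $\kappa'\geq\kappa-p$, both $b$ and $(j_n-i)/p^n$ exceed $4+2\log_pi$. So the last segment is negligible, and $\varphi_ix_n\in M$ by Proposition~\ref{prop:segment}(c). By Lemma~\ref{lem:orbit}, $x_1+\cdots+x_n$ defines a class in $\Kscr$.

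\subsection{The indices $\kappa<k<i$ divisible by $p$}

If $k>i/p$, then $h_k=0$. So assume $k<i/p$, in which case $h=1+v(k)\geq2$. There is an $s$ with $2\leq s\leq n-1$ such that $L=p^sk$ lies between $i$ and $pi$. Put
\[
g=c\,z^{nL}/\Phi_L,\qquad v(c)=\xi_s-(s-1)i-v\binom{r_s}{\xi_s},\qquad j=L-3(h-1)p^s.
\]
Let $j\leq l\leq L$, and put $y=L-l$ and $\mu=\fl{y/p^s}$. As $y<p^{v(L)}$, we have $I_l\cdots I_{L-1}=\Phi_y$. Hence
\[
\frac g{zT'_l}=\frac{c\,z^{ny-1}}{\lambda^iI_L\Phi_y}=\pm c\,p^{(s-1)i-h-\mu-v(\mu!)}\,z^{-a}u_s^{-i-1-\mu}U,
\]
where $U$ is as in Lemma~\ref{lem:binomial} and
\[
a\leq(i+1)P_s+1-(n-s+1)y\leq p^s(\xi_s-2\mu)+d_s+1.
\]
Both inequalities are equalities when $y=0$. Case (i) of the lemma and the bound $v(\mu!)\leq\mu/16$ give, for $S=C_s$,
\begin{equation}\label{eq:second}
v\bigl((g/(zT'_l))_d\bigr)\geq-h+\tfrac34\fl{(d-1)/p^s}+\tfrac25\mu,
\end{equation}
with equality for $l=L$ and $d=d_s+1$.

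For $l=j$, the right side of~\eqref{eq:second} exceeds $-1$, so $g/(zT_j)$ is integral. The function $g/(zT_L)=c/(z\lambda^i)$ is integral by the lemma with $m_0=i$, because $\binom{r_s}{\xi_s}/\binom{r_s-1}{\xi_s}=r_s/i$ is a unit. Thus $(g,C_s,j,L)$ is a segment. By~\eqref{eq:second}, it has a peak at $(s,L)$.

Let $x$ be its value. Lemma~\ref{lem:D}(c) gives $Dg\in\bfr_{s,h}\,g$, so $Dx\in zM$ by~\eqref{eq:second} and Proposition~\ref{prop:segment}(b). The integer $k$ is at distance at least $7(h-1)$ from the clear integers $\fl{i/p^s}$ and $\fl{i/p^{s-1}}$. Therefore
\[
j-i\geq(4h-5)p^s\geq(2h-1)p^s,\qquad pi-L\geq7(h-1)p^s\geq(2h-1)p^s.
\]
By Proposition~\ref{prop:segment}(c) and (d), $\varphi_ix\in M$ and $x\in\varphi_iM$. So $x$ defines a class in $\Kscr$.

\subsection{The indices $k<\kappa$}

Put $a=\xi+k$ and $L=p^nk$. Then $h=1+v(a)$, except that $h=1$ when $\epsilon=1$ and $k=k_1$. We first choose an integer $k'$ with $k\leq k'\leq\kappa-2h+1$.
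\begin{itemize}
\item If $h=1$, take $k'=k$.
\item If $h=2$, take the least $k'\geq k$ with $p\mid k'(i-k')$. Then $k'\leq\kappa$. This is evident if $k\leq\kappa-p$; otherwise $\epsilon=0$ and $k'\leq k_1$. As $\kappa$ and $i-\kappa$ are clear, in fact $k'\leq\kappa-7$.
\item If $h\geq3$, take $k'=k+p(h-1)$. This is allowed because the clearness of $\fl{(\xi+\kappa)/p}$ gives $\kappa-k\geq7p(h-2)$.
\end{itemize}
Put $m=i-k'$ if $h=2$ and $p\nmid k'$, and $m=0$ otherwise. Take $S=O_n$ and
\[
g=c\,z^{p^na}u_n^m,\qquad j=L-(\rho_n+3h)p^{n-1},\qquad j'=p^nk'.
\]
Since $r_n$ is clear, $pa\geq r_n+7h$. It follows that $j/p^{n-1}=pa-r_{n-1}-3h\geq\kappa+4$, so $j>i$.

We have $g/T'_L=c'z^{-d_n}U'$, where $U'$ is a product of powers of $1-p/z^{p^t}$ for $1\leq t<n$ and of $u_t$ for $t\geq n$. Choose $c$ so that $v(c')=-h$. As $|U'-1|<1$ between $C_{n-1}$ and $C_n$, the coefficient of $z^{-d_n}$ in $\pp{p^hg/T'_L}$ is a unit. Also $v_{n-1}(U')=v_n(U')=0$. So~\eqref{eq:slope} for $s=n$ gives
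\begin{equation}\label{eq:right}
v_n\bigl(g/(zT'_l)\bigr)\geq-h-1\qquad(l>L-p^n).
\end{equation}

Next we apply~\eqref{eq:slope} with $s=n-1$. For $1\leq r\leq\rho_n+3h$, the integer $p\xi+r=r_{n-1}+r-\rho_n$ has valuation less than $h$, and it is prime to $p$ if $r\leq\rho_n$. Since $pk\equiv-p\xi$ modulo $p^h$, we get $v(pk-r)=v(p\xi+r)$. Put $\mu=\fl{(L-l)/p^{n-1}}$. Using~\eqref{eq:clear}, we obtain
\begin{equation}\label{eq:left}
v_{n-1}\bigl(g/(zT'_l)\bigr)\geq-h+\frac{L-l-d_n-1}{p^{n-1}}-\Bigl\lfloor\frac{\max(\mu-\rho_n,0)}4\Bigr\rfloor\qquad(l\geq j).
\end{equation}
For $\mu\geq\rho_n$, the right side is at least $-h-3+\lceil3(\mu-\rho_n)/4\rceil$, by~\eqref{eq:d}. This is at least $-h$ when $l\leq L-p^n$, and at least $-1$ when $l=j$. In particular, $g/(zT_j)$ is integral.

The function $g/(zT_{j'})=I_{j'}\,g/(zT'_{j'})$ is integral as well. If $m=0$, then $v(k\cdots k')\geq h-1$, and~\eqref{eq:slope} gives $v_n(g/(zT_{j'}))\geq-h+v(k\cdots k')\geq-1$. If $m\neq0$, then $k<k'<k+p$, because $p$ does not divide $r_n=a+i-k$. In this case $g/(zT_{j'})=c''z^{-y}U$, with $U$ as in Lemma~\ref{lem:binomial} for $s=n$, and
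\[
v(c'')\geq-2+(k'-k+1)\geq0,\qquad y\leq(k'-k+1)p^n\leq p^{n+1}.
\]
This function has no pole on $C_n$, so we may replace $O_n$ by $O_{n+1}$ and apply~\eqref{eq:gauss} with $v_{n+1}$.

Thus $(g,O_n,j,j')$ is a segment. By~\eqref{eq:right} and~\eqref{eq:left}, every $p^hg/(zT'_l)$ with $j<l\leq j'$ is $n$-small, and the segment has a peak at $(n,L)$.

Let $x$ be its value. Lemma~\ref{lem:D}(c) gives $Dg\in\bfr_{n,h}\,g$, so $Dx\in zM$. Since $pi-j'\geq(2h-1)p^n$, Proposition~\ref{prop:segment}(d) gives $x\in\varphi_iM$. Finally,
\[
L-d_n-i-1=p^na-(i+1)(P_n+1)\geq(pa-r_n-3)p^{n-1}\geq(7h-3)p^{n-1}.
\]
By~\eqref{eq:left}, $v_{n-1}(E_0^{l-i-1}g/T'_l)\geq5h-3$ for $j<l\leq j'$. So $\varphi_ix\in M$ by Proposition~\ref{prop:segment}(c), and $x$ defines a class in $\Kscr$.

\subsection{Proof of Theorem~\ref{thm:main}}

Each of the four constructions is additive in the constant $c$ and prescribes only its valuation. Multiplying $c$ by elements of $W$, we obtain a homomorphism
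\[
\Psi\colon\bigoplus_kW/p^{h_k}\longrightarrow\Kscr.
\]

Suppose that $\Psi$ is not injective. Then its kernel has an element of order $p$. This gives a nonempty sum $\sum_kp^{h_k-1}x^{(k)}\in M$, where each $x^{(k)}$ is the element constructed above for some $c$ of the prescribed valuation. It follows that $\sum_k\pi_l(p^{h_k}x^{(k)})\equiv0$ modulo $p$ for every $l$. By Proposition~\ref{prop:segment}(a), a segment belonging to $k$ contributes $-\pp{p^{h_k}g/T'_l}$ to this sum if $j<l\leq j'$, and it contributes zero otherwise.

Among the peaks $(s,L)$ which occur, choose one with $s$ maximal and then with $L$ minimal. Take $l=L$, and consider the coefficient of $z^{-d_s}$ modulo $p$. Negligible segments contribute zero. So do segments with a peak $(s',L')$ where $s'<s$, by condition (1) and the inequality $d_s>p^{s-1}$. Segments with a peak $(s,L')$ where $L'>L$ contribute zero by condition (2). Exactly one segment has its peak at $(s,L)$, since every peak belonging to $k$ has the form $(s,p^sk)$. It contributes a unit by condition (3). This contradiction shows that $\Psi$ is injective.

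The lengths over $W$ of the three direct sums in the theorem are
\[
v((i-\kappa-1)!),\qquad v(i!)-\kappa-v(\kappa!),\qquad\xi+\kappa+v((\xi+\kappa)!)-v(r_n!)-\epsilon.
\]
Together with $b$, they add up to $(n-1)i$. So the source of $\Psi$ has order $q^{(n-1)i}$. By Proposition~\ref{prop:embed}, it embeds in $\K_{2i-1}(R;\bZ_p)$, which has the same order by~\eqref{eq:order}. The embedding is therefore an isomorphism.\qed

\section{The density of generic weights}\label{sec:density}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
Let $f(i)$ be one of the $2n+2$ integers in Definition~\ref{def:generic}. There is an $e\leq n$ such that $f(i+p^e)-f(i)$ is a constant prime to $p$. One takes $e=s-1$ for $r_s$, $e=s$ for $\fl{i/p^s}$, $e=n-1$ for $i-\kappa$ and $\xi+\kappa$, and $e=n$ for $\fl{(\xi+\kappa)/p}$. Each value of $e$ occurs at most four times.

The integer $f(i)$ fails to be clear exactly when $f(i)+y$ is a positive multiple of $p^r$ for some $r\geq1$ and some $y$ with $7(r-1)\leq|y|<7r$. There are $13$ such $y$ for $r=1$, and $14$ for each $r\geq2$. Each pair $(r,y)$ excludes one class modulo $p^{e+r}$ above each class modulo $p^e$. Among the weights $i\leq X$, only $r=O(\log X)$ matters, so the conditions with $r>r_0$ exclude $O(Xp^{-r_0}+\log X)$ weights.

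Consequently, the density exists and equals $\lim_tN_t/p^t$. Here $N_t$ counts the classes modulo $p^t$ which are excluded by no condition with $e+r\leq t$. The density is at least
\[
1-(2n+2)\left(\frac{13}p+\frac{14}{p(p-1)}\right)\geq1-\frac{28(n+1)}p.
\]
Moreover, $N_0=1$ and $N_{t+1}\geq pN_t-56\sum_{e\leq\min(t,n)}N_e$. If $p\geq73$, then induction gives $N_{t+1}\geq(p-64)N_t\geq8N_t$. For $t\geq n$, it follows that $N_{t+1}\geq(p-64\cdot8^{n-t})N_t$, so the limit is positive.
\end{proof}

\end{document}
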